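\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rr}{R^{\times}}
\newcommand{\tors}{\mathrm{Tor}_1^{\z}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mtx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

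\title[A short proof of the Bloch-Wigner theorem]
{A short proof of the Bloch-Wigner theorem over rings with many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The Bloch-Wigner theorem describes the third homology of $\SL_2$ in terms of the five-term relation of the dilogarithm. For an algebraically closed field $F$ of characteristic zero, it says that $H_3(\SL_2(F),\z)$ is an extension of the Bloch group $B(F)$ by $\q/\z$ \cite{bloch}, \cite{dupont-sah}. Suslin obtained a version for every infinite field, with the indecomposable part of $K_3(F)$ as the middle term \cite{suslin1991}.

For a commutative ring $R$ with many units, Mirzaii \cite{mirzaii} introduced the group
\[
\Ht_3(\SL_2(R)):=H_3(\GL_2(R),\z)\big/\im\big(H_3(\rr,\z)\oplus \rr\otimes H_2(\rr,\z)\big),
\]
where both summands map through the homology of the diagonal subgroup $\rr\times\rr$. His main theorem states that
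\begin{equation}\label{original}
\tors(\mu_R,\mu_R)\to \Ht_3(\SL_2(R))\to B(R)\to 0
\end{equation}
is exact, and that the first map is injective if $R$ is a domain.

This statement needs a correction at the prime $2$. For $R=\q$ the first group has order $2$, while the kernel of the second map has order $4$ (Remark \ref{rationals}). The need for a correction is known. The paper has an erratum \cite{erratum}, and the right first term is the group $T_R$ studied by Mirzaii and Mokari in \cite[\S 4]{mirzaii-mokari}; see \cite[Theorem 3.2]{mirzaii-k3} for the corrected sequence over infinite fields.

In this article we give a short proof of the corrected theorem, with integral coefficients and for all commutative rings with many units (Theorem \ref{main}). It consists of the exact sequences
\begin{gather*}
T_R\to \Ht_3(\SL_2(R))\to \ppp(R)\to(\rr\otimes\rr)_\sigma\to K_2(R)\to 0,\\
0\to\tors(\mu_R,\mu_R)_\sigma\to T_R\to
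H_1(\Sigma_2,\mu_{2^\infty}\otimes\mu_{2^\infty})\to 0,
\end{gather*}
together with the assertion that, for a domain, $T_R$ is Suslin's group $\tors(\mu_R,\mu_R)^\sim$ and injects into $\Ht_3(\SL_2(R))$. The surjectivity and injectivity claims in \eqref{original} follow as stated, and we determine for which domains \eqref{original} is exact in the middle (Corollary \ref{uncorrected}).

The closest earlier proofs are those of \cite{suslin1991}, \cite{mirzaii}, \cite{mirzaii-mokari} and \cite{mirzaii-local}. Like them, we start from the action of $\GL_2$ on tuples of lines in $R^2$. We avoid three difficult steps of that approach.

The first is the computation of a higher differential in the standard resolution, as in \cite[\S 4]{mirzaii} and \cite[\S 1]{mirzaii-local}. We lift lines to vectors, and the computation reduces to the boundary of one tetrahedron and a square made of four triangles.

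The second is the analysis of the third homology of the monomial group by explicit $3$-cycles and $4$-chains, as in \cite[\S 4]{mirzaii-mokari}. We observe that the first two terms of the complex of lines compute the homology of the group $(\rr\times\rr)\rtimes\z$, which maps onto the monomial group. No $3$-cycle has to be written down.

The third is the injectivity for domains. In \cite{mirzaii} it rests on a comparison with $K_3$ and on Suslin's computation of the $K$-theory of algebraically closed fields. We reduce a single matrix of finite order to a finite field and evaluate a Chern class on the group it generates. Counting then gives the injectivity and the structure of $T_R$ at the same time.

Apart from standard facts on the (co)homology of groups, we use only two classical results, stated as Theorems \ref{triangular} and \ref{green}. As in \cite{mirzaii}, homology stability in degrees at most two is used to recognize the last term as $K_2(R)$.

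Several of the ideas have earlier sources. The complex of lines is used in \cite{dupont-sah}, \cite{suslin1991} and \cite{hutchinson}, and a Wang sequence for a truncation of it appears in \cite{mps}. The symbol of a triple of vectors and the alternating sum in Lemma \ref{square} are adapted from Suslin's work on Milnor $K$-theory \cite{suslin1985}. Identities like Lemma \ref{tetrahedron} occur in the work of Goncharov \cite{goncharov} and Zickert \cite{zickert}. The exact sequence of Lemma \ref{monomial}, and the reduction to cyclic groups in its proof, are taken from \cite{mirzaii-mokari}. Detecting the torsion by a second Chern class is classical over $\mathbb{C}$ \cite{dupont-sah}. The use of Brauer lifts to study the homology of linear groups is due to Quillen \cite{quillen}, and Harris and Segal \cite{harris-segal} combined monomial groups with reduction to finite fields to find torsion in $K$-theory. Our contribution is the proof assembled from these ideas.

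\subsection*{Notation}
Rings are commutative, and $H_n(G)$ stands for $H_n(G,\z)$. The torsion subgroup of $\rr$ is $\mu_R$, and its $2$-primary part is $\mu_{2^\infty}$. We write $\GL_2$ for $\GL_2(R)$, and $B_2\supseteq T_2\supseteq Z$ for its subgroups of upper triangular, diagonal and scalar matrices. We put $w=\mtx 0110$. The group $\Sigma_2=\{1,\sigma\}$ acts on a product $A\times A$ by exchanging the factors, and on $A\otimes A\subseteq H_2(A\times A)$ by $\sigma(a\otimes b)=-b\otimes a$. The invariants and coinvariants of a $\Sigma_2$-module $M$ are $M^\sigma$ and $M_\sigma$.

\section{The Bloch group of a ring with many units}

\begin{dfn}
A ring $R$ has \emph{many units} if, whenever $n\geq 2$ and $f_1,\dots,f_k:R^n\to R$ are surjective linear forms, some vector of $R^n$ is sent to a unit by every $f_i$.
\end{dfn}

Infinite fields and semilocal rings with infinite residue fields are examples. From now on $R$ is a ring with many units.

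Let $Q(R)$ be the free abelian group on the symbols $[a]$ with $a,1-a\in\rr$. The \emph{pre-Bloch group} $\ppp(R)$ is its quotient by the elements
\begin{equation}\label{five}
[a]-[b]+\Big[\frac ba\Big]-\Big[\frac{1-a^{-1}}{1-b^{-1}}\Big]+\Big[\frac{1-a}{1-b}\Big],
\qquad a,1-a,b,1-b,a-b\in\rr.
\end{equation}
Put
\[
S:=(\rr\otimes\rr)_\sigma=\rr\otimes\rr/\langle a\otimes b+b\otimes a\rangle,
\]
and define $\lambda:Q(R)\to S$ by $[a]\mapsto a\otimes(1-a)$. We shall see after Lemma \ref{tetrahedron} that $\lambda$ factors through $\ppp(R)$. The \emph{Bloch group} is $B(R):=\ker(\lambda:\ppp(R)\to S)$.

Here are the two results that we quote.

\begin{thm}[{Suslin \cite[Theorem 1.9]{suslin1985}, Guin \cite[2.2.2]{guin}}]\label{triangular}
Over a ring with many units, the inclusion $T_2\to B_2$ induces isomorphisms $H_n(T_2)\simeq H_n(B_2)$ for all $n$.
\end{thm}

\begin{thm}[{Green \cite[Theorem 1]{green}; see also \cite[\S 18.4]{serre}}]\label{green}
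Let $k$ be a finite field and $\theta:\bar k^\times\to\mathbb{C}^\times$ an injective homomorphism. The function on $\GL_2(k)$ that sends a matrix with eigenvalues $\alpha,\beta$ to $\theta(\alpha)+\theta(\beta)$ is the character of a virtual complex representation, called the Brauer lift.
\end{thm}

\section{Lines, vectors and the Bloch group}

Let $V_n$ be the free abelian group on the tuples $(v_0,\dots,v_n)$ of unimodular vectors of $R^2$ such that $\Delta_{ij}:=\det(v_i,v_j)$ is a unit for $i\neq j$. Let $C_n$ be the free abelian group on the corresponding tuples of lines $(Rv_0,\dots,Rv_n)$. With the simplicial differential $\partial$, these form complexes $V$ and $C$ of $\GL_2$-modules, and there is an evident surjection $\pi:V\to C$.

Both complexes are resolutions of $\z$. Indeed, a cycle of the augmented complex involves finitely many vectors $v_i$, and the forms $\det(v_i,-)$ are surjective. So there is a vector $v$ on which all of them are units, and the cycle bounds its cone with vertex $v$ or $Rv$.

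Write $\infty=Re_1$, $0=Re_2$ and $\ell_a=R(e_1+ae_2)$. The group $\GL_2$ is transitive on the bases of $C_0$, $C_1$ and $C_2$. The stabilizers of $(\infty)$, $(\infty,0)$ and $(\infty,0,\ell_1)$ are $B_2$, $T_2$ and $Z$. Every orbit of quadruples contains exactly one $(\infty,0,\ell_1,\ell_a)$, and $a$ is recovered as the cross-ratio
\[
r(v_0,v_1,v_2,v_3)=\frac{\Delta_{03}\Delta_{12}}{\Delta_{02}\Delta_{13}}.
\]
Thus $(C_3)_{\GL_2}=Q(R)$. The orbits of quintuples are represented by the tuples $(\infty,0,\ell_1,\ell_a,\ell_b)$, whose boundaries in $Q(R)$ are the elements \eqref{five}. Therefore
\begin{equation}\label{prebloch}
(C_3/\partial C_4)_{\GL_2}=\ppp(R).
\end{equation}

If $(v_0,v_1,v_2)$ is a basis element of $V_2$, then $v_1=xv_0+yv_2$ for unique units $x,y$. We define a $\GL_2$-invariant homomorphism
\[
\phi:V_2\to S,\qquad \phi(v_0,v_1,v_2)=x\otimes y.
\]

\begin{lem}\label{tetrahedron}
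If $(v_0,v_1,v_2,v_3)$ has cross-ratio $r$, then
\[
\phi\,\partial(v_0,v_1,v_2,v_3)=-r\otimes(1-r).
\]
\end{lem}

\begin{proof}
Write $v_1=xv_0+yv_3$ and $v_2=zv_0+uv_3$. Then
\[
1-r=\frac{yz}{xu},\qquad v_1=rx\,v_0+\frac yu\,v_2,\qquad v_2=\frac zx\,v_1+ru\,v_3.
\]
So the four faces give
\[
\frac zx\otimes ru-z\otimes u+x\otimes y-rx\otimes\frac yu
=\frac zx\otimes r-r\otimes\frac yu=-r\otimes\frac{yz}{xu}.\qedhere
\]
\end{proof}

Applied to the boundary of a quintuple, the lemma shows that $\lambda$ kills the elements \eqref{five}.

For a complex $L$ of $G$-modules, $H_n(G,L)$ is the homology of the total complex $F\otimes_GL$, where $F\to\z$ is a free resolution \cite[VII.5]{brown}. Let $C_{\leq p}$ be the subcomplex of $C$ in degrees at most $p$. The group $H_n(\GL_2,C/C_{\leq2})$ is zero for $n\leq 2$, and by \eqref{prebloch} it is $\ppp(R)$ for $n=3$. Hence we have the exact sequence
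\begin{multline}\label{pair}
H_3(\GL_2,C_{\leq2})\to H_3(\GL_2)\xrightarrow{\ \eta\ }\ppp(R)\\
\xrightarrow{\ \delta\ }H_2(\GL_2,C_{\leq2})\to H_2(\GL_2)\to0.
\end{multline}

Let $\Gamma=T_2\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and acts on $T_2$ as $\sigma$. We map $\Gamma$ to $\GL_2$ by the inclusion of $T_2$ and $\tau\mapsto w$.

\begin{prp}\label{key}
The sequence
\[
H_3(\Gamma)\to H_3(\GL_2)\xrightarrow{\ \eta\ }\ppp(R)\xrightarrow{\ \lambda\ }S\to H_2(\GL_2)/H_2(\rr)\to0
\]
is exact.
\end{prp}

The next section deduces this from \eqref{pair}.

\section{Proof of Proposition \ref{key}}

The $T_2$-map $\z\to C_{\leq2}$, $1\mapsto(\infty)$, induces a homomorphism
\[
\iota:H_2(T_2)\to H_2(\GL_2,C_{\leq2}).
\]

\begin{lem}\label{skeleton}
The map $\iota$ induces an isomorphism $H_2(T_2)_\sigma\simeq H_2(\GL_2,C_{\leq2})$. The groups $H_3(\Gamma)$ and $H_3(\GL_2,C_{\leq2})$ have the same image in $H_3(\GL_2)$.
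\end{lem}

\begin{proof}
Let $L$ be the complex $\z[\Gamma/T_2]\xrightarrow{\tau-1}\z[\Gamma/T_2]$, in degrees $1$ and $0$. It is a resolution of $\z$. Since $\partial(\infty,0)=(w-1)(\infty)$, sending its two generators to $(\infty,0)$ and $(\infty)$ defines a $\Gamma$-chain map $L\to C_{\leq1}$ that preserves augmentations. By Shapiro's lemma, the maps $H_*(\Gamma,L_p)\to H_*(\GL_2,C_p)$ are the identity of $H_*(T_2)$ for $p=1$, and the isomorphism of Theorem \ref{triangular} for $p=0$. The five lemma gives
\[
H_*(\Gamma)=H_*(\Gamma,L)\simeq H_*(\GL_2,C_{\leq1}),
\]
compatibly with the maps to $H_*(\GL_2)$. The long exact sequence of $C_{\leq0}\subseteq C_{\leq1}$ becomes the Wang sequence
\begin{equation}\label{wang}
0\to H_{q+1}(T_2)_\sigma\to H_{q+1}(\Gamma)\to H_q(T_2)^\sigma\to0.
\end{equation}

Since $H_q(\GL_2,C_2)=H_q(Z)$, the long exact sequence of $C_{\leq1}\subseteq C_{\leq2}$ reads
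\begin{multline*}
H_3(\Gamma)\to H_3(\GL_2,C_{\leq2})\to H_1(Z)\xrightarrow{\ j_1\ }H_2(\Gamma)\\
\to H_2(\GL_2,C_{\leq2})\to H_0(Z)\xrightarrow{\ j_0\ }H_1(\Gamma).
\end{multline*}
Up to sign, the composite of $j_q$ with $H_{q+1}(\Gamma)\to H_q(T_2)^\sigma$ is induced by $\partial:C_2\to C_1$. As $Z$ is central, each of the three face maps induces the map given by the inclusion $Z\to T_2$, and so does their alternating sum. For $q=0,1$ this map $H_q(Z)\to H_q(T_2)^\sigma$ is bijective, because $Z=T_2^\sigma$. Hence $j_0$ and $j_1$ are injective, and \eqref{wang} gives $\coker(j_1)=H_2(T_2)_\sigma$. Both claims follow.
\end{proof}

By the K\"unneth formula,
\[
H_2(T_2)_\sigma=H_2(\rr)\oplus S.
\]
The first summand comes from the subgroup $1\times\rr$. In the second, $a\otimes b$ is the image of the fundamental class under the map $\z^2\to T_2$ that sends the generators to $s=\diag(a,1)$ and $t=\diag(1,b)$. We identify $H_2(\GL_2,C_{\leq2})$ with this sum and write $\pr$ for the projection to $S$.

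\begin{lem}\label{square}
$\pr\circ\delta=\lambda$.
\end{lem}

\begin{proof}
Let $W=\pi^{-1}(C_{\leq2})\subseteq V$. Then $V/W=C/C_{\leq2}$, and $W\to C_{\leq2}$ is a quasi-isomorphism because $\ker\pi$ is acyclic. We have $W_2=V_2$ and $W_3=\ker(V_3\to C_3)$. By Lemma \ref{tetrahedron}, $\phi\partial$ factors through $C_3$, so $\phi$ vanishes on $\partial W_3$. It therefore induces a homomorphism
\[
\phi_*:H_2(\GL_2,C_{\leq2})\simeq H_2(\GL_2,W)\to H_2(W_{\GL_2})\to S.
\]
Now $\delta$ is also the connecting map of $W\subseteq V$. Thus $\phi_*\delta[a]$ is obtained by applying $\phi\partial$ to a quadruple of vectors with cross-ratio $a$, and Lemma \ref{tetrahedron} gives $\phi_*\delta=-\lambda$. It remains to show that $\phi_*=-\pr$.

Let $H\to T_2$ be a homomorphism and $\epsilon:K\to\z$ a free resolution over $H$. If $f:K\to W$ is an $H$-chain map with $\pi f=\epsilon\cdot(\infty)$, then by naturality the pullback of $\phi_*\iota$ to $H_2(H)=H_2(K_H)$ is induced by $\phi f:K_2\to S$.

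The group $H=1\times\rr$ fixes $e_1$, so here we can take $f=\epsilon\cdot(e_1)$, which is zero in degree $2$. Hence $\phi_*$ vanishes on $H_2(\rr)$.

For $H=\z^2$, with generators acting as $s$ and $t$, take the Koszul resolution. It has basis $k_0$; $k_s,k_t$; $k_2$, where $k_2$ represents the fundamental class and
\[
\partial k_s=(s-1)k_0,\quad \partial k_t=(t-1)k_0,\quad \partial k_2=(s-1)k_t-(t-1)k_s.
\]
Put $D(x,y)=(xe_1,\,e_1+e_2,\,ye_2)\in V_2$ and define
\begin{gather*}
f(k_0)=(e_1),\qquad f(k_s)=(e_1,e_2)-(ae_1,e_2),\qquad f(k_t)=0,\\
f(k_2)=-D(1,1)+D(a,1)+D(1,b)-D(a,b).
\end{gather*}
We have $\partial f(k_s)=(s-1)(e_1)$ and $(t-1)(e_1)=0$. In $\partial f(k_2)$ the edges through $e_1+e_2$ cancel, and the remaining four add up to $(1-t)f(k_s)$. So $f$ is a chain map, and clearly $\pi f=\epsilon\cdot(\infty)$. Since $\phi D(x,y)=x^{-1}\otimes y^{-1}=x\otimes y$, we get $\phi_*(a\otimes b)=\phi f(k_2)=-a\otimes b$.
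\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{skeleton}, the sequence \eqref{pair} gives the exact sequence
\[
H_3(\Gamma)\to H_3(\GL_2)\to\ppp(R)\xrightarrow{\ \delta\ }H_2(\rr)\oplus S\to H_2(\GL_2)\to0.
\]
The map $H_2(\rr)\to H_2(\GL_2)$ is split by the determinant, so $H_2(\rr)$ meets $\im(\delta)$ trivially. The sequence therefore stays exact when its last two groups are divided by $H_2(\rr)$. By Lemma \ref{square}, this replaces $\delta$ by $\lambda$.
\end{proof}

\section{The monomial group}

For an abelian group $A$, put $N(A)=(A\times A)\rtimes\Sigma_2$. The K\"unneth formula gives the exact sequence
\[
0\to M(A)\to H_3(A\times A)\to\tors(A,A)\to0,
\]
where $M(A)=\bigoplus_{i+j=3}H_i(A)\otimes H_j(A)$. Define
\[
\TT(A):=H_3(N(A))\big/\im\big(M(A)\oplus H_3(\Sigma_2)\big),\qquad T_R:=\TT(\rr).
\]
The functor $\TT$ commutes with directed colimits. We regard $N(\rr)$ as the subgroup of $\GL_2$ generated by $T_2$ and $w$. It is the image of $\Gamma$.

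\begin{lem}\label{monomial}
{\rm(i)} There is an exact sequence, natural in $A$,
\[
0\to\tors(A,A)_\sigma\to\TT(A)\to H_1(\Sigma_2,A\otimes A)\to0.
\]
The last group does not change when $A$ is replaced by its $2$-primary torsion subgroup. In particular $\TT(\mu_R)\simeq T_R$.

{\rm(ii)} The map $H_3(\Gamma)\to T_R$ is surjective.

{\rm(iii)} The inclusion $N(\rr)\to\GL_2$ induces a map $T_R\to\Ht_3(\SL_2(R))$.
\end{lem}

\begin{proof}
(i) Consider the Lyndon-Hochschild-Serre spectral sequence
\[
E^2_{p,q}=H_p(\Sigma_2,H_q(A\times A))\Rightarrow H_{p+q}(N(A)).
\]
Its bottom row splits off. The modules $A\oplus A$ and $H_2(A)\oplus H_2(A)$ are induced, so for $p>0$ we have $E^2_{p,1}=0$ and $E^2_{p,2}=H_p(\Sigma_2,A\otimes A)$. This leaves the exact sequence
\begin{multline}\label{lhs}
H_2(\Sigma_2,A\otimes A)\xrightarrow{\ d\ }H_3(A\times A)_\sigma\to H_3(N(A))/H_3(\Sigma_2)\\
\to H_1(\Sigma_2,A\otimes A)\to0.
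\end{multline}
For $p>0$ the functor $A\mapsto H_p(\Sigma_2,A\otimes A)$ commutes with directed colimits. It also commutes with finite direct sums, since the mixed terms form induced modules. If $A$ is cyclic, then $\sigma=-1$ on $A\otimes A$, so $H_1$ and $H_2$ are the kernel and the cokernel of multiplication by $2$ on $A\otimes A$. This proves the claim about $2$-primary torsion. It also shows that, for every $A$, the source of $d$ is generated by classes that come from homomorphisms $\z\to A$. As $H_3(\z\times\z)=0$, naturality gives $d=0$. Dividing by the image of $M(A)$ we obtain the required sequence. Its outer terms are the same for $\mu_R$ and for $\rr$, so $\TT(\mu_R)\simeq T_R$.

(ii) The homomorphism $\Gamma\to N(\rr)$ maps the Wang sequence for $H_3(\Gamma)$ to \eqref{lhs}. On $H_3(T_2)_\sigma$ it is the identity. On the right it is the map $H_1(\z,H_2(T_2))\to H_1(\Sigma_2,H_2(T_2))$, which is the projection of $H_2(T_2)^\sigma$ onto $H_2(T_2)^\sigma/(1+\sigma)H_2(T_2)$. So it is surjective in the middle.

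(iii) Conjugation by $w$ exchanges the summands of $M(\rr)$ in pairs. Hence $\Ht_3(\SL_2(R))=H_3(\GL_2)/\im\,M(\rr)$. In the basis $e_1+e_2,\,e_2$, the matrix $w$ becomes $\mtx 110{-1}\in B_2$. By Theorem \ref{triangular}, the retraction $B_2\to T_2\subseteq B_2$ induces the identity on homology. So the map $H_3(\Sigma_2)\to H_3(\GL_2)$ is also induced by $\sigma\mapsto\diag(1,-1)$, and its image lies in that of $M(\rr)$.
\end{proof}

\section{The Bloch-Wigner exact sequence}

For domains we need one more lemma. Let $R$ be a domain and let $U=\langle\zeta\rangle$ be a finite subgroup of $\rr$ that contains $-1$. Its order $n$ is odd if $\chr(R)=2$ and even otherwise. Define $g\in N(U)$ and its order $m$ by
\[
g=\mtx\zeta00\zeta,\ m=n\quad\text{if }\chr(R)=2,\qquad
g=\mtx0\zeta10,\ m=2n\quad\text{otherwise.}
\]

\begin{lem}\label{cyclic}
The map $\z/m\simeq H_3(\langle g\rangle)\to\Ht_3(\SL_2(R))$ is injective.
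\end{lem}

\begin{proof}
The functor $\Ht_3(\SL_2(-))$ is defined on all rings and commutes with directed colimits. So an element $x$ of the kernel already vanishes over a finitely generated subring $R_0$ of the fraction field of $R$, and we may assume that $R_0$ contains $\zeta$ and $1/n$. The quotient $k$ of $R_0$ by a maximal ideal is a finite field, and $x$ vanishes in $\Ht_3(\SL_2(k))$. Since $\prod_{i=1}^{n-1}(1-\zeta^i)=n$, the image of $\zeta$ in $k$ still has order $n$. The eigenvalues of $g$ in $\bar k$ are equal to $\zeta$ if $n$ is odd, and are the square roots of $\zeta$ if $n$ is even. In either case both have order $m$.

Let $\rho$ be the Brauer lift of Theorem \ref{green}, and consider its second Chern class \cite[Appendix]{atiyah}
\[
c_2(\rho)\in H^4(\GL_2(k),\z)=\mathrm{Hom}(H_3(\GL_2(k)),\q/\z).
\]
On $k^\times\times1$, $\rho$ is the sum of a linear character and the trivial one, so $c_2(\rho)$ vanishes there. Moreover $H_2(k^\times)=0$, since $k^\times$ is cyclic. Hence $c_2(\rho)$ factors through $\Ht_3(\SL_2(k))$, and it kills $x$.

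On $\langle g\rangle$, $\rho$ is the sum of two linear characters $\chi_1,\chi_2$ of order $m$. Each $c_1(\chi_i)$ generates the degree two part of $H^*(\langle g\rangle,\z)=\z[y]/(my)$. So $c_2(\rho)$ pulls back to the generator $c_1(\chi_1)c_1(\chi_2)$ of
\[
H^4(\langle g\rangle,\z)=\mathrm{Hom}(H_3(\langle g\rangle),\q/\z).
\]
A generator of this group is an injective homomorphism. Thus $x=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $R$ be a commutative ring with many units. There are exact sequences
\begin{gather*}
T_R\to\Ht_3(\SL_2(R))\xrightarrow{\ \eta\ }\ppp(R)\xrightarrow{\ \lambda\ }(\rr\otimes\rr)_\sigma\to K_2(R)\to0,\\
0\to\tors(\mu_R,\mu_R)_\sigma\to T_R\to H_1(\Sigma_2,\mu_{2^\infty}\otimes\mu_{2^\infty})\to0.
\end{gather*}
If $R$ is a domain, then $T_R$ is a directed union of finite cyclic groups, the map $\tors(\mu_R,\mu_R)\to T_R$ is injective, and
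\[
0\to T_R\to\Ht_3(\SL_2(R))\to B(R)\to0
\]
is exact.
\end{thm}

\begin{proof}
The second sequence is Lemma \ref{monomial}(i). By Proposition \ref{key}, $\eta$ kills the image of $H_3(T_2)$. So it is defined on $\Ht_3(\SL_2(R))$, where its image is $B(R)$ and its kernel is the image of $H_3(\Gamma)$. By Lemma \ref{monomial}(ii) and (iii), this kernel is the image of $T_R$.

Proposition \ref{key} also gives $\coker(\lambda)=H_2(\GL_2)/H_2(\rr)$, and this is $K_2(R)$ by the usual argument. Namely, $H_i(\GL_i(R))\simeq H_i(\GL(R))$ for $i=1,2$ by homology stability \cite[Theorem 1]{guin}. The case $i=1$ gives $\GL(R)=E(R)\rtimes\rr$. The elementary group $E(R)$ is perfect and $\rr$ acts trivially on $H_2(E(R))=K_2(R)$. Therefore $H_2(\GL_2)\simeq H_2(\GL(R))=H_2(\rr)\oplus K_2(R)$.

Now let $R$ be a domain, and take $U$, $n$, $g$ and $m$ as above. The group $\tors(U,U)$ has order $n$, and $H_1(\Sigma_2,U\otimes U)$ has order $\gcd(2,n)$. By Lemma \ref{monomial}(i), $|\TT(U)|\leq m$, with equality only if $\tors(U,U)\to\TT(U)$ is injective. On the other hand, the composite
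\[
\z/m\simeq H_3(\langle g\rangle)\to\TT(U)\to\Ht_3(\SL_2(R))
\]
is injective by Lemma \ref{cyclic}. Hence $\TT(U)$ is cyclic of order $m$, and both maps
\[
\tors(U,U)\to\TT(U)\to\Ht_3(\SL_2(R))
\]
are injective. The group $\mu_R$ is the directed union of the subgroups $U$, and $T_R=\TT(\mu_R)$. Passing to the colimit completes the proof.
\end{proof}

\begin{rem}
For a domain, the proof shows that $T_R=\tors(\mu_R,\mu_R)$ in characteristic $2$. In other characteristics $T_R$ is the union of cyclic groups of orders $2|U|$, so it is isomorphic to the nontrivial extension of $\tors(\mu_R,\mu_R)$ by $\z/2$. In both cases it is the group $\tors(\mu_R,\mu_R)^\sim$ of \cite{suslin1991}.
\end{rem}

Finally we return to the statement in \cite{mirzaii}.

\begin{cor}\label{uncorrected}
Let $R$ be a commutative ring with many units.

{\rm(i)} The sequence \eqref{original} is a complex, exact at $B(R)$, whose homology in the middle is a quotient of $H_1(\Sigma_2,\mu_{2^\infty}\otimes\mu_{2^\infty})$. It is exact after inverting $2$. It is exact integrally if $\mu_{2^\infty}$ is $2$-divisible, for example if every unit of $R$ is a square.

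{\rm(ii)} If $R$ is a domain, the first map of \eqref{original} is injective. The homology in the middle is then $\z/2$ if $\mu_{2^\infty}$ is finite and nontrivial, and is zero otherwise.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the homology in the middle is a quotient of $H_1(\Sigma_2,\mu_{2^\infty}\otimes\mu_{2^\infty})$. For a domain it equals this group, and the first map is injective. The group is killed by $2$. It is zero if $\mu_{2^\infty}$ is $2$-divisible, because the tensor square then vanishes, and it is $\z/2$ if $\mu_{2^\infty}$ is finite, cyclic and nontrivial. For a domain one of these two cases always holds.
\end{proof}

\begin{rem}\label{rationals}
For $R=\q$, the kernel of $\Ht_3(\SL_2(\q))\to B(\q)$ is $H_3(\langle g\rangle)\simeq\z/4$, where $g=\mtx0{-1}10$, whereas $\tors(\mu_\q,\mu_\q)\simeq\z/2$. So $T_R$ cannot be replaced by $\tors(\mu_R,\mu_R)$ in Theorem \ref{main}. The step of \cite{mirzaii} that fails is Lemma 3.1 for $q=2$, which would make the kernel of $\eta$ equal to the image of $H_3(T_2)$. The example agrees with Suslin's observation \cite[Remark 2.1]{suslin1991} that the monomial group usually contributes more to $H_3(\GL_2)$ than the diagonal group does.
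\end{rem}

\end{document}
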